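# Volume space form rigidity by a partition of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Rong and Xu proved that a closed manifold with bounded Ricci curvature, bounded diameter and almost maximal local rewinding volume is diffeomorphic and close to a space form. We give a short proof. The main step is to average constant curvature metrics on the local covers by a partition of unity. No Ricci flow, Cheeger–Colding theory, generalized Margulis lemma or almost flat manifold theorem is used.

## 1. Introduction

Manifolds are connected, $n\ge2$, and $H\in\{-1,0,1\}$. Let $V(t)$ be the volume of a $t$-ball in the simply connected $n$-dimensional space form of curvature $H$. Write $\mathbb B_t$ for a Euclidean ball and $\omega_n$ for the volume of $\mathbb B_1\subset\mathbb R^n$.

For $x\in M$, let $U_\rho(x)$ be the Riemannian universal cover of the open ball $B_\rho(x)$, and let $x^*$ be a lift of $x$. We consider closed $n$-manifolds $(M,g)$ with

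$$(n-1)H\le \operatorname{Ric}\le\Lambda,\qquad \operatorname{vol}B_\rho(x^*)\ge(1-\varepsilon)V(\rho)\quad\text{for all }x\in M. \tag{1}$$

**Theorem.** *Given $n$ and $\rho,\Lambda,D,\eta>0$, there is $\varepsilon>0$ with the following property. If $(M,g)$ satisfies (1) and $\operatorname{diam}M\le D$, then $M$ carries a smooth metric $g_0$ of constant curvature $H$ with $|g_0-g|_g\le\eta$. If $H=0$, then $g$ itself is flat.*

For $\eta<1$ this gives $d_{GH}((M,g),(M,g_0))\le\eta D$. So it contains the main theorem of Chen–Rong–Xu [CRX2, Theorem D]. No lower volume bound is assumed on $M$ or on its universal cover $\widetilde M$.

### Previous work

Chen, Rong and Xu conjectured that $M$ is diffeomorphic and Gromov–Hausdorff close to a space form even without the upper Ricci bound. In [CRX1] they proved this when $\widetilde M$ is noncollapsed. In [CRX2] they proved it under (1). For Einstein metrics, Si and Xu [SX] later showed that $g$ itself has constant curvature. I know of no proof under (1) other than that of [CRX2].

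That proof first describes the local covers using Anderson's harmonic radius estimate and Cheeger–Colding almost rigidity. It then produces a metric of almost constant curvature. For this it runs the Ricci flow for a definite time following [DWY], propagates an integral almost Einstein condition, and takes two successive limits. It concludes with the results of [CRX1], which use equivariant convergence and the work of Kapovitch–Wilking [KW].

Remark 2.3 of [CRX2] indicates another ending, through Gromov's almost flat manifold theorem and the Brendle–Schoen theorem. That route still needs the Ricci flow step.

### What is new

The contribution is the proof, in three places.

1. The whole Ricci flow step is replaced by the explicit average (4). Its curvature is estimated by the product rule.
2. Cheeger–Colding theory is replaced by the Taylor expansion of the volume of a small ball (Lemma 2).
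3. For $H=0$, the diameter bound obtained in [CRX1] through [KW] gets an elementary proof using one eigenfunction (Lemma 4).

Section 4 and Lemma 5 adapt older ideas, which are credited there. No result of [CRX1] or [CRX2] is used.

### Classical tools

We use volume comparison, elliptic regularity and the following results. A few more classical facts, needed only for $H=0$, are stated in Section 5.

**(A) Harmonic coordinates** (Anderson [An, §3]). There is $\varepsilon_0=\varepsilon_0(n)\in(0,1)$ with the following property. Let $B_{2R}(z)$ have compact closure in an $n$-manifold with $|\operatorname{Ric}|\le\Lambda'$. Suppose that $\operatorname{vol}B_t(y)\ge(1-\varepsilon_0)\omega_nt^n$ for all $y\in B_R(z)$ and $t\le R$. Then a neighbourhood of $z$ in $B_R(z)$ has harmonic coordinates, centred at $z$ and with range $\mathbb B_r$, in which
$$\tfrac14I\le(g_{ab})\le4I,\qquad \|g_{ab}\|_{W^{2,2n}(\mathbb B_r)}\le C.$$
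Here $r\le R$ and $C$ depend only on $n,R,\Lambda'$. The Sobolev bound follows from the usual $C^{1,\alpha}$ bound, since in harmonic coordinates
$$-\tfrac12g^{ab}\partial_a\partial_bg_{jk}+Q_{jk}(g,\partial g)=\operatorname{Ric}_{jk}. \tag{2}$$

**(B) Cheeger–Gromov compactness** (see [Pe1, Ch. 10]). Suppose closed $n$-manifolds have uniformly bounded diameters, volumes bounded away from zero, and sectional curvatures tending uniformly to $H$. Then, after pulling back by diffeomorphisms, a subsequence converges in $C^1$ to a closed space form of curvature $H$.

**(C) Volume bounds under sectional pinching.** A closed $n$-manifold has volume at least $v(n)>0$ if $-2\le\sec<0$ (Heintze–Margulis, see [Gr1]). The same holds if it is simply connected and $\frac12\le\sec\le\frac32$, by Klingenberg's injectivity radius estimate [CE, Ch. 5].

## 2. Constant curvature metrics on the local covers

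In Sections 2 and 3 we assume (1), with no diameter bound. Constants $C$ depend only on $n,\rho,\Lambda$.

**Lemma 1.** *Let $W$ be simply connected, and let $f:W\to B_\rho(x)\subset M$ be a local isometry with $f(w)=x$. If $t\le\rho$ and $\exp_w$ is defined on the open $t$-ball, then*
$$(1-\varepsilon)V(t)\le\operatorname{vol}B_t(w)\le V(t). \tag{3}$$

*Proof.* The upper bound is Bishop's inequality. Lift $f$ to $U_\rho(x)$, sending $w$ to $x^*$. The lift commutes with the exponential maps, so it maps $B_t(w)$ onto $B_t(x^*)$. Geodesics from $x^*$ extend to every length less than $\rho$. Hence Bishop–Gromov applies and gives $\operatorname{vol}B_t(x^*)\ge(1-\varepsilon)V(t)$. ∎

Taking $W=U_t(x)$ shows that (1) persists when $\rho$ is decreased. So we may assume that $V(t)\ge(1-\varepsilon_0/2)\omega_nt^n$ for $t\le\rho$. We also take $\varepsilon\le\varepsilon_0/2$.

From now on we work in the covers
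$$\pi_x:U_{\rho/2}(x)\to B_{\rho/2}(x),$$
with base point again written $x^*$. The image of $\pi_x$ lies in the $\rho$-ball about any of its points. By Lemma 1, **(3) holds in this cover whenever $d(x^*,w)+t\le\rho/2$**.

Thus (A) applies with $R=\rho/8$. It gives a harmonic chart centred at $x^*$, which we identify with $\mathbb B_r$, where $r=r(n,\rho,\Lambda)\le\rho/8$.

**Lemma 2.** *Let $\delta>0$. If $\varepsilon$ is small in terms of $n,\rho,\Lambda,\delta$, then each such chart carries a smooth metric $h_x$ of constant curvature $H$ with*
$$|h_x-g|+|\nabla h_x|\le\delta.$$
*Norms and derivatives are those of $g$.*

*Proof.* Otherwise there are charts $(\mathbb B_r,g_i)$ violating the conclusion, with $\varepsilon_i\to0$. A subsequence converges to a metric $h$, in $C^1(\overline{\mathbb B}_r)$ and weakly in $W^{2,2n}$. It suffices to show that $h$ is smooth and has constant curvature $H$.

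The coordinates are harmonic for $h$. By (2) the Ricci tensors converge weakly, so $\operatorname{Ric}_h\ge(n-1)Hh$ almost everywhere. By (3), all sufficiently small $h$-balls about any point have volume exactly $V(t)$.

A function in $W^{1,2n}$ is differentiable almost everywhere, and its classical and weak derivatives agree [Ev, §5.8]. Apply this to $\partial h$. At almost every $y$ we get $h(z)=q(z)+o(|z-y|^2)$, where $q$ is the quadratic Taylor polynomial of $h$ at $y$. The $t$-balls about $y$ for $h$ and for the smooth metric $q$ then have volume ratio $1+o(t^2)$. The standard expansion for $q$ gives
$$V(t)=\operatorname{vol}_hB_t(y)=\omega_nt^n\Big(1-\frac{\operatorname{scal}_h(y)}{6(n+2)}t^2+o(t^2)\Big).$$

So $\operatorname{scal}_h=n(n-1)H$ almost everywhere. The tensor $\operatorname{Ric}_h-(n-1)Hh$ is nonnegative and has zero trace, so it vanishes. By (2) and elliptic regularity, $h$ is smooth. The equality case of Bishop's inequality now shows that $h$ has constant curvature $H$. ∎

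## 3. Averaging

Curvature is linear in the second derivatives of a metric. So a convex combination of $C^1$-close metrics of curvature $H$ has curvature close to $H$, however much their second derivatives differ. This principle is familiar from gluing constructions. We apply it to all sheets of all the local covers at once. The number of sheets is not bounded, so each cover is weighted by the inverse of its multiplicity.

**Proposition 3.** *Let $\delta>0$ be small, and let $\varepsilon$ be as in Lemma 2. Then $M$ has a smooth metric $g'$ with*
$$|g'-g|\le\delta,\qquad|\sec_{g'}-H|\le C\delta.$$

*Proof.* Put $s=r/100$. In each chart, $B_{2s}(x^*)\subset\mathbb B_{4s}$ and $\mathbb B_{5s}\subset B_{10s}(x^*)$. Fix a smooth cutoff with values in $[0,1]$, equal to $1$ on $\mathbb B_{4s}$ and compactly supported in $\mathbb B_{5s}$. It defines a function $\chi_x$ on each cover. The Christoffel symbols are bounded, so $|\nabla\chi_x|+|\nabla^2\chi_x|\le C$.

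*Counting sheets.* Let $\mu_x\ge1$ be the number of points of $\pi_x^{-1}(x)$ in $B_s(x^*)$. We claim:

- **(a)** if $d(x,y)<s$, then $y$ has at least $\mu_x$ preimages in $B_{2s}(x^*)$;
- **(b)** every $y$ has at most $C\mu_x$ preimages in $B_{10s}(x^*)$.

We may assume $d(x,y)<10s$. Lifting a minimal geodesic from $x$ to $y$ gives a bijection between their fibres which moves points by at most $d(x,y)$. This proves (a), and reduces (b) to counting $\pi_x^{-1}(x)\cap B_{20s}(x^*)$.

By (3), a maximal $s$-separated subset of this set has at most $2V(21s)/V(s/2)$ points. The $s$-ball about each of them contains exactly $\mu_x$ points of the fibre, because the deck group is transitive on the fibre. This proves (b).

*The metric.* Choose a maximal $s$-separated set $S\subset M$. Write $(\pi_x)_*$ for summation over preimages, and define
$$\sigma=\sum_{x\in S}\frac{(\pi_x)_*\chi_x}{\mu_x},\qquad 
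g'=\frac1\sigma\sum_{x\in S}\frac{(\pi_x)_*(\chi_xh_x)}{\mu_x}. \tag{4}$$
The sums are smooth, since each $\chi_x$ has compact support. By (a), $\sigma\ge1$.

Fix $y\in M$. Near $y$, formula (4) is a finite convex combination $g'=\sum_\nu\psi_\nu h_\nu$, with one term for each preimage of $y$ in the support of some $\chi_x$. Here $h_\nu$ and $\psi_\nu$ are $h_x$ and $\chi_x/(\mu_x\sigma)$, read on the corresponding sheet. In particular $|g'-g|\le\delta$.

By Bishop–Gromov, at most $C$ points of $S$ lie within $10s$ of $y$. Together with (b) and $\sigma\ge1$, this gives
$$\sum_\nu\big(|\nabla\psi_\nu|+|\nabla^2\psi_\nu|\big)\le C\quad\text{at }y.$$

*The curvature.* Use $g$-normal coordinates at $y$. At that point $h_\nu=I+O(\delta)$ and $\partial h_\nu=O(\delta)$. Since $\sum\psi_\nu\equiv1$, the product rule gives
$$\partial g'=\sum\psi_\nu\,\partial h_\nu+\sum\partial\psi_\nu\,(h_\nu-I)=O(\delta),$$
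$$\begin{aligned}\partial^2g'&=\sum\psi_\nu\,\partial^2h_\nu+2\sum\partial\psi_\nu\,\partial h_\nu+\sum\partial^2\psi_\nu\,(h_\nu-I)\\&=\sum\psi_\nu\,\partial^2h_\nu+O(\delta).\end{aligned}$$
The $(0,4)$ curvature tensor of a metric $h$ is a constant-coefficient linear expression in $\partial^2h$, plus terms of the form $h^{-1}\,\partial h\,\partial h$. Therefore, at $y$,
$$\operatorname{Rm}(g')=\sum_\nu\psi_\nu\operatorname{Rm}(h_\nu)+O(\delta).$$
Each $h_\nu$ has constant curvature $H$ and equals $g'+O(\delta)$ at $y$. Hence $\sec_{g'}=H+O(\delta)$. ∎

## 4. Proof of the Theorem for $H=\pm1$

Suppose the Theorem fails for some $\eta$, along a sequence $(M_i,g_i)$ with $\varepsilon_i\to0$. Proposition 3 gives metrics $g_i'$ with $|g_i'-g_i|\to0$ and $\sec_{g_i'}\to H$ uniformly. Their diameters are bounded. For a contradiction, it suffices to find metrics of constant curvature $H$ whose uniform distance from $g_i'$ tends to zero along a subsequence.

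**The case $H=-1$.** By (C) the volumes of $(M_i,g_i')$ are bounded below, and (B) supplies the required metrics. This is the classical pinching argument of [Gr1].

**The case $H=1$.** We use the first eigenfunction map, as in Petersen [Pe2] and Aubry [Au]. Apply Myers' theorem, (C) and (B) to the universal covers. Along a subsequence we may identify $\widetilde M_i$ with $S^n$ so that the lifts $\tilde g_i'$ converge in $C^1$ to the round metric $g_S$.

The round spectrum consists of $0$, then $n$ with multiplicity $n+1$, then values at least $2n+2$. By min–max the eigenvalues of $\tilde g'_i$ converge to these. So for large $i$, the eigenfunctions with eigenvalues in $(0,2n)$ span a space of dimension $n+1$. This space is invariant under the deck group.

Choose an $L^2$-orthogonal basis of it whose elements have mean square $1/(n+1)$. The basis defines a map $f_i:S^n\to\mathbb R^{n+1}$. For each deck transformation $\gamma$,
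$$f_i\circ\gamma=A_\gamma f_i\qquad\text{with }A_\gamma\in O(n+1).$$

Elliptic estimates bound $f_i$ in $W^{2,2n}$, so a subsequence converges in $C^1$. The components of the limit are round eigenfunctions of eigenvalue $n$, hence linear functions. By the normalization, the limit is an isometry of $S^n$.

Thus $F_i=f_i/|f_i|$ converges in $C^1$ to an isometry. For large $i$, $F_i^*g_S$ is a smooth metric of curvature $1$, and $F_i^*g_S-\tilde g_i'\to0$ uniformly. It is invariant under the deck group, so it descends to $M_i$. ∎

## 5. Proof of the Theorem for $H=0$

Let $M$ be closed with $\operatorname{Ric}\ge0$. By Cheeger–Gromoll [CG1, CG2], $\widetilde M=\mathbb R^k\times N$ isometrically, with $N$ closed and simply connected. Moreover, $\Gamma=\pi_1M$ acts by product isometries and has a normal abelian subgroup of finite index. We must show that $N$ is a point.

A reader who accepts Gromov's almost flat manifold theorem [Gr2] can stop here. With Proposition 3 it shows that $\widetilde M$ is contractible, so $N$ is a point. The two lemmas below make that theorem unnecessary. They use the following facts.

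- **Cheng [Ch].** On a closed $m$-manifold with $\operatorname{Ric}\ge0$, the first positive eigenvalue satisfies $\lambda\cdot\operatorname{diam}^2\le C(m)$.
- **Jordan's theorem.** A finite subgroup of $U(\ell)$ has an abelian subgroup of index at most $C(\ell)$.
- **[SW, Theorem 2.1].** If compact length spaces $Y_i$ converge in the Gromov–Hausdorff sense to a compact, semilocally simply connected space $Y$, then $\pi_1Y_i$ surjects onto $\pi_1Y$ for large $i$.

**Lemma 4.** *For every closed $n$-manifold $M$ with $\operatorname{Ric}\ge0$, we have $\operatorname{diam}N\le C(n)\operatorname{diam}M$.*

*Proof.* Here constants depend only on $n$. Assume $N$ is not a point. Let $\lambda$ be its first positive eigenvalue and $\mathcal E$ the complex eigenspace. For $f\in\mathcal E$, put $u=|\nabla f|^2+2\lambda|f|^2$. Bochner's formula gives
$$\tfrac12\Delta u\ge\lambda\big(|\nabla f|^2-2\lambda|f|^2\big).$$
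At a maximum of $u$ we therefore have $u\le4\lambda|f|^2$. Hence
$$|\nabla f|\le2\sqrt\lambda\,\max|f|. \tag{5}$$
In particular, an element of $\mathcal E$ vanishing on a $(4\sqrt\lambda)^{-1}$-net is zero. By Cheng's bound and Bishop–Gromov, there is such a net with at most $C$ points. So $\dim\mathcal E\le C$.

The group $\Gamma$ acts unitarily on $\mathcal E$. Let $A\subset\Gamma$ be normal, abelian and of finite index. Then $\Gamma$ permutes the joint eigenspaces of $A$. The stabilizer of one of them, $\mathcal E_1$, has index at most $C$. It has finite image in $PU(\mathcal E_1)$, since $A$ acts on $\mathcal E_1$ by scalars.

Apply Jordan's theorem to the preimage of this finite group in $SU(\mathcal E_1)$. Let $f$ be a common eigenvector of the resulting abelian subgroup. Then the line $\mathbb Cf$, and hence the function $|f|$, is invariant under a subgroup $\Gamma'\subset\Gamma$ of index at most $C$.

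The function $f$ has a zero. Otherwise, since $N$ is simply connected, $f=e^{a+ib}$ with smooth real functions $a,b$. The imaginary part of the eigenvalue equation reads $\Delta b+2\langle\nabla a,\nabla b\rangle=0$. By the maximum principle $b$ is constant, which contradicts $\int_Nf=0$.

Regard $|f|$ as a function on $\widetilde M/\Gamma'$. This cover has diameter at most $2[\Gamma:\Gamma']\operatorname{diam}M$. Joining a zero of $|f|$ to a maximum and using (5), we get $1\le C\sqrt\lambda\operatorname{diam}M$. Cheng's bound finishes the proof. ∎

The next lemma is a special case of Gromov's theorem, but it has a soft proof. Passing to a limit of frame bundles is an idea of Fukaya [Fu].

**Lemma 5.** *For $m\ge2$ there is $c(m)>0$ such that every closed simply connected Riemannian $m$-manifold satisfies $\max|\sec|\cdot\operatorname{diam}^2\ge c(m)$.*

*Proof.* Suppose that $N_i$ are closed and simply connected, with diameter $1$ and $\max|\sec|\to0$. For $m=2$ this contradicts Gauss–Bonnet and Bishop's inequality, so let $m\ge3$.

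The oriented orthonormal frame bundle $F_i$ of $N_i$ has finite fundamental group. Let $E=\mathbb R^m\rtimes SO(m)$, and fix an inner product on its Lie algebra $\mathbb R^m\oplus\mathfrak{so}(m)$, the orthogonal sum of the standard ones. The solder and connection forms give a coframe $\kappa_i$ on $F_i$ with values in this algebra. It defines a metric on $F_i$ of uniformly bounded diameter, for which $F_i\to N_i$ is a Riemannian submersion. For $\mathbb R^m$ the same construction gives $E$, its left Maurer–Cartan form $\kappa$, and a complete metric.

Fix $u_i\in F_i$. Define $\Phi_i:E\to F_i$ as follows: to obtain $\Phi_i(v,A)$, transport $u_i$ along $\exp(tu_iv)$ for $0\le t\le1$, then multiply on the right by $A$. We have
$$\Phi_i^*\kappa_i\to\kappa\quad\text{uniformly on compact sets}. \tag{6}$$
Indeed, by $SO(m)$-equivariance it suffices to take $A=I$ and vary $v$ in a direction $w$. In the parallel frame, the two components of $\Phi_i^*\kappa_i(w)$ are $J(1)$ and $\int_0^1R(v,J)\,dt$, where $J$ is the Jacobi field with $J(0)=0$ and $J'(0)=w$. They tend to $w$ and $0$.

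By (6), for large $i$, paths of bounded length lift through $\Phi_i$ from any starting point in a given compact set, and lifting at most doubles their speed. In particular, a fixed compact ball $K\subset E$ maps onto $F_i$. By Arzelà–Ascoli, we may assume that the pseudometrics $d(\Phi_ia,\Phi_ib)$ converge uniformly on compact sets to a pseudometric $d_\infty$ on $E$. Write $a\sim b$ if $d_\infty(a,b)=0$.

*Step 1: the relation $\sim$ is right invariant.* Let $a\sim b$. Lifting a shortest path gives $b_i\to b$ with $\Phi_i(b_i)=\Phi_i(a)$. Let $c(t)$ be a smooth path from the identity to any $c\in E$. Lift the path $\Phi_i(ac(t))$ to a path $\beta_i$ starting at $b_i$. By (6), $\kappa(\dot\beta_i)\to\kappa(\dot c)$ uniformly, so $\beta_i(1)\to bc$. Since $\Phi_i(\beta_i(1))=\Phi_i(ac)$, we get $ac\sim bc$.

The equivalence classes are therefore the cosets $Ga$ of a closed subgroup $G\subset E$.

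*Step 2: the identity component $G_0$ is cocompact.* Every class meets $K$, so $Y=G\backslash E$ is a compact manifold. The continuous metric $d_\infty$ induces its topology. Uniform convergence on $K\times K$ gives $F_i\to(Y,d_\infty)$ in the Gromov–Hausdorff sense. By [SW], $\pi_1Y$ is finite. Hence the connected cover $G_0\backslash E$ of $Y$ is compact. So the orbit $O=G_0\cdot0$ comes within a bounded distance of every point of $\mathbb R^m$.

*Step 3: $O=\mathbb R^m$.* View the Lie algebra $\mathfrak g$ of $G$ as a space of Killing fields $\xi(z)=A_\xi z+\xi(0)$. Let $T\subset\mathbb R^m$ be the space of constant fields in $\mathfrak g$, and let $P$ be the orthogonal projection onto $T^\perp$. The linear parts of elements of $G_0$ preserve $T$, so they commute with $P$.

Since $A_\xi=0$ implies $P\xi(0)=0$, there is a constant $L$ with $|P\xi(0)|\le L\|A_\xi\|$ on $\mathfrak g$. Applying this to the $G_0$-conjugates of $\xi$ gives $|P\xi|\le L\|A_\xi\|$ on all of $O$. By Step 2, the affine map $P\xi$ is bounded on $\mathbb R^m$, so it is constant.

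Suppose a vector $e\ne0$ were orthogonal to all the $\xi(0)$. Then $e\in T^\perp$, so $e$ would be orthogonal to every $\xi$ at every point. The orbit $O$ would lie in the hyperplane $e^\perp$, contrary to Step 2. Thus $O$ is open. An open orbit of a group of isometries is also closed, so $O=\mathbb R^m$.

It follows that $E=G\cdot SO(m)$. By uniform convergence, all of $F_i$ lies within $o(1)$ of the single fibre $\Phi_i(SO(m))$. So $\operatorname{diam}N_i\to0$, a contradiction. ∎

**End of the proof.** Let $M$ satisfy (1) with $H=0$ and $\operatorname{diam}M\le D$. Suppose $N$ is not a point, so that $m=\dim N\ge2$. We check that $N$ inherits (1). The Ricci bounds are clear.

For $y\in N$, let $U$ be the universal cover of $B^N_{\rho/2}(y)$. Define $\tau\le\rho/2$ by $\operatorname{vol}B_{\rho/2}(y^*)=\omega_m\tau^m$. By Bishop's inequality, $\operatorname{vol}B_t(y^*)\le\omega_m\min(t,\tau)^m$ for $t\le\rho/2$. Apply Lemma 1 to $W=\mathbb B^k_{\rho/2}\times U$ at $(0,y^*)$. With Fubini's theorem it gives
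$$(1-\varepsilon)\operatorname{vol}\mathbb B^n_{\rho/2}\le\operatorname{vol}B_{\rho/2}(0,y^*)\le\operatorname{vol}\{(a,b)\in\mathbb B^n_{\rho/2}:|b|<\tau\},$$
where $(a,b)\in\mathbb R^k\times\mathbb R^m$. Hence $\tau\to\rho/2$ uniformly as $\varepsilon\to0$.

So $N$ satisfies (1) in dimension $m$, with radius $\rho/2$ and an error tending to zero with $\varepsilon$. By Proposition 3 and Lemma 4, $N$ has a metric of diameter at most $2C(n)D$ whose sectional curvature tends uniformly to zero with $\varepsilon$. For small $\varepsilon$ this contradicts Lemma 5. Thus $N$ is a point and $g$ is flat. ∎

## 6. Remarks

The noncollapsing of $\widetilde M$ [CRX2, Theorem C] also follows. For $H=0,1$ it is immediate from the Theorem. For $H=-1$ it follows from Proposition 3 and the Cartan–Hadamard theorem, with no diameter bound.

Proposition 3 is the pinching assertion of [CRX2, Theorem B]. That theorem also bounds the derivatives of the curvature of $g'$, which we neither need nor prove. The upper Ricci bound enters our proof only through (A). We make no claim about the conjecture without it.
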